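\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Limit Laws for Multisets and Convolutions:\\ Subexponentiality is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When does the probability that a random structure of size $n$ is connected tend to a limit strictly between $0$ and $1$? It is known to do so if the counting sequence $(c_n)$ of the connected structures is subexponential. The existing converse statements presuppose that $c_{n-1}/c_n$ converges. We remove this assumption and obtain a complete answer, for unlabelled as well as for labelled structures: such a limit exists if and only if $(c_n)$ is subexponential. A generating function identity reduces the problem to a basic question about convolutions, which we also settle. If $p$ is an eventually positive sequence of at most exponential growth and $(p*p)_n/p_n$ has a finite limit, then $p_{n-1}/p_n$ converges. Hence the ratio condition in the definition of Chover, Ney and Wainger is redundant. We prove the same for locally bounded densities, and for the tails of non-arithmetic distributions on the half-line, where it shows that one of the two conditions defining the class $\mathcal S(\gamma)$ implies the other.
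\end{abstract}

\section{Introduction \& Main Results}\label{sec:intro}

Consider a combinatorial class $\C$ that has $c_n<\infty$ objects of size $n\in\Nat$, and let $\G=\textsc{Mset}(\C)$ be the class of finite multisets of $\C$-objects, the empty one included. The size $|H|$ of $H\in\G$ is the total size of its members, and $\kappa(H)$ is their number, both counted with multiplicity. We refer to the members as \emph{components}. If $g_n$ denotes the number of multisets of size $n$, then the generating series $C(x)=\sum_n c_nx^n$ and $G(x)=\sum_n g_nx^n$ are linked by
\begin{equation}\label{eq:G}
G(x)=\exp\Big(\sum_{j\ge1}\frac{C(x^j)}{j}\Big).
\end{equation}
We assume throughout that $\C$ is infinite, so that $C$ has radius of convergence $\rho\le1$. We also assume that the occurring sizes have greatest common divisor $1$, which can always be arranged by rescaling. Then $g_n>0$ for large $n$, and we let $\sG_n$ be a uniformly random multiset of size $n$. It is connected with probability
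\[
\pi_n:=\Pr[\kappa(\sG_n)=1]=c_n/g_n .
\]

The limiting behaviour of $\pi_n$ has been studied for a long time, see \cite{Wright,Compton,Cameron,BCOR,BBCR,Bell}. Wright \cite{Wright} described when $\pi_n\to1$, which requires $\rho=0$. Conversely, Bell \cite{Bell} proved that $\rho=0$ forces $\limsup\pi_n=1$. A limit in $(0,1)$ can only occur in the \emph{convergent} case $\rho>0$, $C(\rho)<\infty$, and Bell, Bender, Cameron and Richmond \cite{BBCR} investigated when it exists there.

\paragraph{Example.} \emph{Call a class of graphs decomposable if it contains a graph precisely when it contains all of its components. Up to isomorphism, its members are the multisets of its connected members. For forests $\pi_n\to0.5228\ldots$, see \cite{PS}, and the proof rests on the asymptotic number of trees. Suppose that of some other decomposable class we know only that $\pi_n$ has a limit in $(0,1)$. Does this tell us anything about the regularity of its counting sequence?}

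\medskip
The relevant notion of regularity is due to Chover, Ney and Wainger \cite{CNW}. Let $P(x)=\sum_{n\ge0}p_nx^n$ have non-negative and eventually positive coefficients and radius of convergence $0<\rho<\infty$. Write $(p*p)_n=\sum_{0\le k\le n}p_kp_{n-k}$. The series $P$ is \emph{subexponential} if
\begin{align}
(p*p)_n/p_n&\to2P(\rho)<\infty,\tag{$S_1$}\label{S1}\\
p_{n-1}/p_n&\to\rho.\tag{$S_2$}\label{S2}
\end{align}
If $C$ is subexponential, then $\pi_n\to1/G(\rho)$ and $\sG_n$ consists of one giant component and a bounded rest \cite{BBCR,Stufler}. All converse results that we know of take the smoothness condition \eqref{S2} as a hypothesis, and to our knowledge it has remained open whether convergence of $\pi_n$ is possible without it. Our first main result shows that it is not. Let $\R(H)$ be the multiset that is left when one largest component is deleted from $H$, ties being broken by a fixed rule.

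\begin{theorem}\label{thm:mset}
Let $\rho>0$. The following statements are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\pi_n$ converges to a positive limit.
\item $\kappa(\sG_n)$ converges in distribution to a finite random variable.
\item $\R(\sG_n)$ converges in distribution to a random element of $\G$.
\item $C(x)$ is subexponential.
\end{enumerate}
If they hold, then $\rho<1$, $\pi_n\to1/G(\rho)$, and $\Pr[\R(\sG_n)=H]\to\rho^{|H|}/G(\rho)$ for all $H\in\G$. In the convergent case the word ``positive'' may be omitted from (a).
\end{theorem}

The proof is given in Section~\ref{sec:p1}. The new part is that each of (a), (b), (c) implies (d). Combined with Bell's theorem for $\rho=0$, this yields a criterion that holds with no assumption on growth or smoothness:
\[
\lim_{n\to\infty}\pi_n\text{ exists and lies in }(0,1)
\quad\Longleftrightarrow\quad C(x)\text{ is subexponential.}
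\]

\paragraph{Example (continued).} \emph{A decomposable class for which $\pi_n$ has a limit in $(0,1)$ is necessarily smooth, that is, $g_{n-1}/g_n\to\rho$. Moreover, it satisfies the hypothesis of Panagiotou and Ramzews \cite{PR}. For instance, if the class contains the one-vertex graph, then by their results the number of its members with $n$ vertices and $N$ components is asymptotic to a constant times $c_{n-N+1}$ whenever $N,n-N\to\infty$. So the mere convergence of $\pi_n$ governs graphs with arbitrarily many components.}

\medskip
Our second result is the counterpart for labelled structures, where the exponential generating series of all structures is the exponential of that of the connected ones. We state it for real coefficients.

\begin{theorem}\label{thm:exp}
Let $B(x)=\sum_{n\ge1}b_nx^n$ have non-negative, eventually positive coefficients and radius of convergence $\rho>0$, and let $e^{B(x)}=\sum_{n\ge0}q_nx^n$. Then $q_n/b_n$ has a finite limit if and only if $B$ is subexponential. In that case the limit is $e^{B(\rho)}$.
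\end{theorem}

For a labelled class, $b_n/q_n$ is the probability of connectedness. If $B(1)<\infty$, then $(e^{-B(1)}q_n)_n$ is the compound Poisson law with L\'evy measure $(b_n)_n$. Theorem~\ref{thm:exp} thus removes the assumption $b_{n+1}\sim b_n$ from the converse part of a theorem of Embrechts and Hawkes \cite{EH}. It is proved in Section~\ref{sec:p2}.

Both theorems depend on the fact that \eqref{S1} implies \eqref{S2}. The argument works equally well for densities. Let $\TT$ be either $\Nat_0$ with counting measure or $[0,\infty)$ with Lebesgue measure, and for measurable $p:\TT\to[0,\infty)$ put
\[
(p*p)(n)=\int_{[0,n]}p(k)p(n-k)\dd k,\qquad P(x)=\int_\TT p(k)x^k\dd k,\qquad \rho=\sup\{x:P(x)<\infty\}.
\]

\begin{theorem}\label{thm:local}
Suppose that $p$ is bounded on bounded sets, that $p(n)>0$ for all large $n$, and that $\rho>0$. If $(p*p)(n)/p(n)$ has a finite limit as $n\to\infty$, then $\rho<\infty$, the limit equals $2P(\rho)$, and
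\[
p(n-k)/p(n)\to\rho^k\qquad\text{for every }k\in\TT.
\]
\end{theorem}

See Section~\ref{sec:p3} for the proof. Our last result concerns tails. Let $X_1,X_2$ be independent with a common distribution $F$ on $[0,\infty)$ of unbounded support, and set
\[
T(x)=\Pr[X_1>x],\qquad T_2(x)=\Pr[X_1+X_2>x],\qquad\varphi(s)=\mathbb E[e^{sX_1}].
\]
The distribution $F$ belongs to the class $\mathcal S(\gamma)$ of \emph{convolution equivalent} distributions, where $\gamma\ge0$, if $T_2(x)/T(x)$ has a finite limit and $T(x-y)/T(x)\to e^{\gamma y}$ for all $y$, see \cite{CNW,EG}. Chistyakov \cite{Chistyakov} showed that the second condition holds automatically, with $\gamma=0$, when the limit in the first one is $2$. We extend this to every value of the limit. Recall that $F$ is \emph{non-arithmetic} if it is not concentrated on $h\Nat_0$ for any $h>0$.

\begin{theorem}\label{thm:tail}
If $F$ is non-arithmetic and $T_2(x)/T(x)$ has a finite limit, then $F\in\mathcal S(\gamma)$ for $\gamma=\sup\{s:\varphi(s)<\infty\}$.
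\end{theorem}

The proof is in Section~\ref{sec:p4}.

\paragraph{Proof Strategy}
Our first step resembles the approach of Panagiotou and Ramzews \cite{PR}. They generate a multiset by attaching independent objects to Poisson numbers of cycles, show that cycles of length at least two contribute only exponentially small terms, and apply the principle of a single big jump to the fixpoints. The same decomposition can be read off from \eqref{eq:G}, and we use it in the opposite direction. The size of the generated multiset is compound Poisson, and its L\'evy measure is dominated by the fixpoints. Marking the cycle that carries a random atom then turns the convergence of $\pi_n$ into the convergence of $(g*g)_n/g_n$.

What remains is to \emph{derive} the single big jump instead of assuming it. We damp the sequence by an exponential factor and show that the result $u$ is asymptotically non-increasing. If it is not, we pick an ascent $u(n+t)=D\,u(n)$ that is essentially the highest so far. The convolution equation expresses $D$ as an average over earlier ascents of length $t$, so nearly all of these have height $D$ as well. This step is a maximum principle in the spirit of the classical proofs of the renewal theorem \cite{Feller}. The new step exploits that a convolution has two factors. If both summands in a typical splitting of $n+t$ were larger than $t$, then we could shift either one by $t$, and this would place two ascents of height $D$ end to end. That is impossible, since $D^2>D$. Hence one summand is small, and such splittings carry too little weight because of the damping.

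\paragraph{Plan of the Paper}
Sections~\ref{sec:related} and~\ref{sec:discussion} review earlier work and examine our hypotheses. Section~\ref{sec:tools} provides the facts about convolutions that we need. In Section~\ref{sec:proofs} we recall the Boltzmann model, deduce Theorem~\ref{thm:mset} from Theorem~\ref{thm:exp} and the latter from Theorem~\ref{thm:local}, and then prove Theorems~\ref{thm:local} and~\ref{thm:tail}.

\paragraph{Notation}
We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $[x^n]A(x)$ for the $n$th coefficient of $A$. Intervals are understood as subsets of $\TT$. We use Fekete's lemma in the following form: if $a_n>0$ and $a_{n+n'}\ge\delta a_na_{n'}$ for some $\delta>0$ and all large integers $n,n'$, then $a_n^{1/n}$ converges in $(0,\infty]$.

\subsection{Further Related Work}\label{sec:related}

Compton \cite{Compton} studied component distributions with a view to logical limit laws. Cameron \cite{Cameron} asked which limits the probability of connectedness can have, and Bender, Cameron, Odlyzko and Richmond \cite{BCOR} gave criteria for a limit in $(0,1)$ under smoothness assumptions. The work closest to Theorem~\ref{thm:mset} is \cite{BBCR}, which also determines all possible pairs $(\liminf\pi_n,\limsup\pi_n)$. The limit of $\R(\sG_n)$ was obtained by Barbour and Granovsky \cite{BG} for regularly varying weights and by Stufler \cite{Stufler} for subexponential ones.

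On the probabilistic side, earlier work on the hypotheses of Theorems~\ref{thm:local} and~\ref{thm:tail} has concentrated on the \emph{value} of the limit. It was identified in \cite{CNW} for sequences that satisfy \eqref{S2}. Rudin \cite{Rudin} and Foss and Korshunov \cite{FK} obtained it for tails without assuming a ratio limit. That part of our statements is therefore not new. We are not aware of earlier proofs of the ratio limits themselves, apart from Chistyakov's case. Other plausible converses in this area are false: Watanabe \cite{Watanabe} showed that the convolution equivalent and the locally subexponential distributions are not closed under convolution roots.

\subsection{Discussion -- Which Hypotheses are Needed}\label{sec:discussion}

Neither half of \eqref{S1} implies \eqref{S2}. Let $p_n=w_nn^{-2}$ for $n\ge3$ and $p_n=0$ otherwise, and write $\{\cdot\}$ for the fractional part. If $w_n=2-\{\log\log n\}$, dominated convergence gives $\limsup(p*p)_n/p_n=2P(1)$. If $w_n=1+\{\log\log n\}$, it gives $\liminf(p*p)_n/p_n=2P(1)$. In both cases $p_{n-1}/p_n$ fails to converge.

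The assumption $\rho>0$ in Theorem~\ref{thm:local} cannot be dropped either. Take $p_0=1$, $p_1=0$, and for $n\ge2$ let $p_n=n!\,n^{3/2}$ if $n$ is even and $p_n=n!$ if $n$ is odd. Then $(p*p)_n/p_n\to2$, while $p_{n-1}/p_n$ accumulates at $0$ and at $\infty$. In Theorem~\ref{thm:tail} arithmetic laws have to be excluded, because their tails are constant between lattice points. We do not treat densities that are locally unbounded, nor the interval probabilities of non-lattice laws considered in \cite{AFK}.

\section{Subexponential Series and Convolution Ratios}\label{sec:tools}

We begin with three known statements.

\begin{lemma}\label{lem:known}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $P$ is subexponential, $b_n\ge0$, and $b_n\sim ap_n$ for some $a>0$, then $\sum_nb_nx^n$ is subexponential.
\item \cite{CNW} If $P$ is subexponential with radius of convergence $\rho$, then $[x^n]e^{P(x)}\sim e^{P(\rho)}p_n$.
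\item \cite{FK} Let $F$ be a distribution on $[0,\infty)$ with unbounded support, and let $\gamma=\sup\{s:\varphi(s)<\infty\}$. If $T_2(x)/T(x)$ has a finite limit, then $\gamma<\infty$ and the limit is $2\varphi(\gamma)$.
\end{enumerate}
\end{lemma}

For (i), observe that under \eqref{S2} and $P(\rho)<\infty$ the condition \eqref{S1} is equivalent to
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\ p_n^{-1}\sum_{K\le k\le n-K}p_kp_{n-k}=0,
\]
and that all three conditions pass from $(p_n)$ to $(b_n)$. The next lemma gives the rough growth of $p$ in Theorem~\ref{thm:local}. Its first part is the local analogue of (iii), and we include a short proof.

\begin{lemma}\label{lem:growth}
In the setting of Theorem~\ref{thm:local}, let $(p*p)(n)/p(n)\to2\lambda<\infty$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We have $\rho<\infty$ and $\lambda=P(\rho)$.
\item There is $n_0\in\Nat$ such that $p$ is bounded away from $0$ on bounded subsets of $[n_0,\infty)$.
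\item We have $p(n)^{1/n}\to1/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<x<\rho$ the function $u(n)=p(n)x^n$ is integrable, and $(u*u)(n)/u(n)\to2\lambda$. Therefore
\[
(2\lambda+o(1))\int_{(n,\infty)}u=\int_{(n,\infty)}u*u\ \ge\ 2\int_{[0,n]}u\cdot\int_{(n,\infty)}u ,
\]
so $P(x)\le\lambda$. It follows that $\rho<\infty$ and $P(\rho)\le\lambda$.

Suppose that $P(\rho)<\lambda'<\lambda$. Put
\[
P_n(x)=\int_{[0,n]}p(k)x^k\dd k,\qquad I_n(x)=\int_{[0,n]}(2\lambda'p-p*p)(k)\,x^k\dd k .
\]
As $I_n(\rho)\to2\lambda'P(\rho)-P(\rho)^2<\lambda'^2$, we can fix $n_1$ such that $I_{n_1}(\rho)<\lambda'^2$ and $p*p\ge2\lambda'p$ beyond $n_1$. By continuity $I_{n_1}<\lambda'^2$ on some real interval $\rho\le x\le\rho+\delta$. For these $x$ and all $n>n_1$,
\[
2\lambda'P_n(x)-P_n(x)^2\le I_n(x)\le I_{n_1}(x)<\lambda'^2,
\]
so $P_n(x)\ne\lambda'$. Since $P_n$ is continuous and $P_n(\rho)<\lambda'$, we get $P_n(\rho+\delta)<\lambda'$ for all $n$. This contradicts the definition of $\rho$.

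(ii) Choose $n_0$ such that $0<(p*p)(n)\le(2\lambda+1)p(n)$ for $n\ge n_0$. The claim follows, because for $\TT=[0,\infty)$ the convolution $p*p$ of locally bounded functions is continuous.

(iii) For integers $n\ge n_0$ let $a_n>0$ be the infimum of $p$ on $[n,n+3]$. If $z\in[n+n'+1,n+n'+4]$, then the set of $k\in[n,n+3]$ with $z-k\in[n',n'+3]$ has measure at least $1$. Hence $a_{n+n'+1}\ge a_na_{n'}/(2\lambda+1)$, and Fekete's lemma, applied to $(a_{n-1})_n$, shows that $a_n^{1/n}$ converges. By (ii) and $p\ge(p*p)/(2\lambda+1)$, there is $c>0$ with $a_n\ge c\int_{[n-n_0-1,n-n_0]}p$ for large $n$. So the limit is at least $1/\rho$, and $\liminf p(n)^{1/n}\ge1/\rho$.

For the upper bound take $u$ as in (i). Then $(u*u)(n)\le\lambda\sup_{[0,n]}u$, and so $u(n)\le\frac23\sup_{[0,n]}u$ for large $n$. As $u$ is locally bounded, it is bounded. Thus $\limsup p(n)^{1/n}\le1/x$ for all $x<\rho$.
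\end{proof}

We now set up the maximum principle. Call a measurable function $u:\TT\to[0,\infty)$ \emph{damped} if it is bounded, it is bounded away from $0$ on bounded subsets of some half-line $[n_0,\infty)$, and $u(m)^{1/m}$ converges to a limit in $(0,1)$. The highest ascent starting at $m\ge n_0$ is
\[
\Delta(m):=\sup_{m'\ge m}\frac{u(m')}{u(m)}\ \ge1 .
\]
Note that $\Delta$ is bounded on bounded sets.

\begin{definition}\label{def:extremal}
Consider a sequence of pairs $(n,M)$ in $\TT$ with $n<M$ and $n\to\infty$. Suppressing the index of the sequence, write
\[
t:=M-n,\qquad D:=\frac{u(M)}{u(n)},\qquad r(k):=D\,\frac{u(n-k)}{u(M-k)}\quad(0\le k\le n-n_0).
\]
The sequence is \emph{extremal} if
\[
\liminf D>1\qquad\text{and}\qquad\lim_{K\to\infty}\ \limsup\ \sup_{K\le m\le n}\frac{\Delta(m)}{D}\le1 .
\]
\end{definition}

All asymptotic statements about an extremal sequence are taken along that sequence. Note that $r(k)\ge D/\Delta(n-k)$.

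\begin{lemma}\label{lem:extremal}
Let $u$ be damped. If $\Delta(m)\not\to1$, then an extremal sequence exists. Every extremal sequence has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $t=o(n)$.
\item $\Delta(m)\le(1+o(1))D$ uniformly for $\sqrt n\le m\le n$, and $\Delta(m)=O(D)$ uniformly for $n_0\le m\le n$.
\item If $0\le k\le3n/4$, where $k$ may depend on $n$, and $r(k)\to1$, then $(n-k,M-k)$ is extremal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\limsup\Delta(m)>1$. If $\Lambda<\infty$, choose $n\to\infty$ with $\Delta(n)\to\Lambda$. If $\Lambda=\infty$, choose for each large integer $L$ some $n\le L$ with $\Delta(n)\ge(1-1/L)\sup_{[n_0,L]}\Delta$; then $n\to\infty$, as $\Delta$ is locally bounded. In both cases any choice of $M>n$ with $u(M)/u(n)\sim\Delta(n)$ gives an extremal sequence.

Since $\log u(m)=-am+o(m)$ for some $a>0$, the inequality $u(M)\ge u(n)$ implies $at\le o(M)$, which is (i). Part (ii) follows from the definition and the local boundedness of $\Delta$. For (iii), note that the shifted pair has height $D/r(k)\sim D$.
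\end{proof}

The last lemma of this section says that a highest ascent can only be an average of highest ascents.

\begin{lemma}\label{lem:sat}
Let $(n,M)$ be extremal and $w(k):=2\max\{1-k/n,0\}$. Let $\mu_n,\mu_M$ be probability measures on $\TT$ with $\int w\dd\mu_n\to1$ and $\int w\dd\mu_M\to1$. Assume that on $[0,n-\sqrt n]$ the measure $\mu_n$ has density $(1+o(1))\,r$ with respect to $\mu_M$, uniformly. Then for every $\eps>0$ the set
\[
W_\eps:=\{k\le3n/4:\ |r(k)-1|>\eps\}
\]
satisfies $\mu_M(W_\eps)\to0$ and $\mu_n(W_\eps)\to0$.
\end{lemma}

\begin{proof}
Let $J=[0,n-\sqrt n]$. Outside $J$ we have $w\le2/\sqrt n$, so $\int_Jw\dd\mu_M\to1$ and $\int_Jwr\dd\mu_M\to1$. By Lemma~\ref{lem:extremal}(ii), $r\ge1-o(1)$ uniformly on $J$. Consequently $\int_Jw\,|r-1|\dd\mu_M\to0$. On $W_\eps$ we have $w\ge1/2$ and $\max\{1,r\}\le(1+1/\eps)|r-1|$, which gives both claims.
\end{proof}

\section{Proofs}\label{sec:proofs}

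\subsection{Setup and Notation}\label{sec:setup}

Suppose that $0<\rho<1$ and $C(\rho)<\infty$. We recall the P\'olya--Boltzmann model \cite{FFP,BFKV} as it is used in \cite{PR}. For each $j\ge1$ take a Poisson number of \emph{cycles of length $j$}, with mean $C(\rho^j)/j$. To each of them attach an object $A\in\C$, chosen with probability $\rho^{j|A|}/C(\rho^j)$, and put $j$ copies of $A$ into the multiset. If all choices are independent, the outcome $\Gamma G$ equals $H\in\G$ with probability $\rho^{|H|}/G(\rho)$.

We group the cycles by the total size $k$ that they contribute. Their numbers are independent Poisson variables with means $b_k\rho^k$, where
\begin{equation}\label{eq:b}
b_k=c_k+e_k,\qquad E(x):=\sum_ke_kx^k=\sum_{j\ge2}\frac{C(x^j)}j .
\end{equation}
Here $c_k$ accounts for the fixpoints and $e_k$ for all longer cycles. So $|\Gamma G|$ is compound Poisson, and $G=e^{B}$ with $B:=C+E$, in accordance with \eqref{eq:G}. For $0<x<\sqrt\rho$ and $j\ge2$ we have $C(x^j)\le x^{j-2}C(x^2)$. Hence $E$ has radius of convergence at least $\sqrt\rho>\rho$. In particular, $B$ and $G$ have radius of convergence $\rho$, $G(\rho)<\infty$, and
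\begin{equation}\label{eq:e}
e_k=O(\theta^k\rho^{-k})\qquad\text{for some }\theta<1.
\end{equation}
Finally, marking one atom of a compound Poisson sum and removing the cycle that carries it gives the identity
\begin{equation}\label{eq:point}
nq_n=\sum_{1\le k\le n}kb_kq_{n-k},\qquad\text{where }q_n=[x^n]e^{B(x)}.
\end{equation}
It is the coefficient form of $(e^B)'=B'e^B$ and thus holds for any series $B$ with $B(0)=0$.

\subsection{Proof of Theorem \ref{thm:mset}}\label{sec:p1}

We first show that (a) and (b) place us in the convergent case, and that $\pi_n$ cannot tend to zero there. Facts of this kind appear in \cite{BBCR}.

\begin{lemma}\label{lem:convergent}
Let $\rho>0$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $\liminf\Pr[\kappa(\sG_n)\le K]>0$ for some $K$, then $C(\rho)<\infty$.
\item If $C(\rho)<\infty$, then $\rho<1$ and $\limsup\pi_n>0$.
\end{enumerate}
\end{lemma}

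\begin{proof}
(i) There is $\delta>0$ with $\delta g_n\le[x^n](1+C(x))^K$ for all large $n$. As $\rho\le1$, we obtain
\[
\delta e^{C(x)}\le\delta G(x)\le(1+C(x))^K+O(1)\qquad(0<x<\rho).
\]
So $C(x)$ stays bounded as $x\uparrow\rho$.

(ii) Infinitely many $c_n$ are at least $1$, whence $\rho<1$. Assume that $\pi_n\to0$. Let $y=G(\rho)+1$, choose $\eps>0$ with $G(\rho)e^{\eps y}<y$, and fix $n_1$ such that $c_n\le\eps g_n$ for $n>n_1$. Write $C_n,G_n$ for the truncations of $C,G$ at degree $n$. For $n>n_1$ and $0<x<\sqrt\rho$,
\[
G_n(x)\le\exp\big(C_n(x)+E(x)\big)\le\exp\big(C_{n_1}(x)+E(x)+\eps G_n(x)\big).
\]
By continuity there is $\delta>0$, independent of $n$, such that $\exp(C_{n_1}(x)+E(x)+\eps y)<y$ for $\rho\le x\le\rho+\delta$. Then $G_n(x)\neq y$ for these $x$. Since $G_n(\rho)<y$, it follows that $G_n(\rho+\delta)<y$ for all $n$, which is impossible.
\end{proof}

Part (ii) proves the last sentence of the theorem. We turn to the equivalences.

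\emph{(b) implies (a).} The probabilities $\pi_n=\Pr[\kappa(\sG_n)=1]$ converge, and the limit is positive by the two parts of Lemma~\ref{lem:convergent}.

\emph{(a) implies (d).} By Lemma~\ref{lem:convergent} we have $C(\rho)<\infty$ and $\rho<1$, so Section~\ref{sec:setup} applies. We need to know that the longer cycles are negligible, and by \eqref{eq:e} this calls for a lower bound on $g_n$ that holds for \emph{all} large $n$. For large $k\ge\ell$, keeping one term in \eqref{eq:point} and using (a) yields
\[
g_{k+\ell}\ge\frac k{k+\ell}\,c_kg_\ell\ge\delta g_kg_\ell
\]
with a constant $\delta>0$. By Fekete's lemma $g_n^{1/n}$ converges, and the limit must be $1/\rho$. Now \eqref{eq:e} gives $e_n=o(g_n)$. Thus $b_n\sim c_n$, and $g_n/b_n$ has a finite limit. By Theorem~\ref{thm:exp} the series $B$ is subexponential, and by Lemma~\ref{lem:known}(i) so is $C$.

\emph{(d) implies (c).} Again $C(\rho)<\infty$ and $\rho<1$. From \eqref{S2} and \eqref{eq:e} we get $b_n\sim c_n$, so parts (i) and (ii) of Lemma~\ref{lem:known} show that $g_n\sim G(\rho)c_n$. If $H\in\G$ and $n>2|H|$, the multisets of size $n$ with remainder $H$ correspond to the objects of size $n-|H|$ in $\C$. Therefore
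\[
\Pr[\R(\sG_n)=H]=\frac{c_{n-|H|}}{g_n}\to\frac{\rho^{|H|}}{G(\rho)} .
\]
These limits add up to $1$, which proves (c) and the stated formulas.

\emph{(c) implies (b).} This is clear from $\kappa(\sG_n)=1+\kappa(\R(\sG_n))$. \qed

\subsection{Proof of Theorem \ref{thm:exp}}\label{sec:p2}

If $B$ is subexponential, the claim is Lemma~\ref{lem:known}(ii). Conversely, assume that $q_n/b_n\to\lambda<\infty$. Since $0\le b_k\le q_k$, we have $\lambda\ge1$ and $|q_k-\lambda b_k|\le\lambda q_k$ for all $k\ge1$. Given $\eps>0$, choose $K$ such that $|q_k-\lambda b_k|\le\eps q_k$ for $k>K$. By symmetry,
\[
S_n:=\sum_{0\le k\le n}kq_kq_{n-k}=\frac n2\,(q*q)_n .
\]
Comparing this with \eqref{eq:point} term by term, we find
\[
|S_n-\lambda nq_n|\le\eps S_n+\lambda K(q*q)_n=\Big(\eps+\frac{2\lambda K}n\Big)S_n .
\]
As $\eps$ was arbitrary, $(q*q)_n\sim2\lambda q_n$. The series $\sum_nq_nx^n$ has radius of convergence $\rho>0$, because $q_n\sim\lambda b_n$. By Theorem~\ref{thm:local} it is subexponential, and Lemma~\ref{lem:known}(i) transfers this property to $B$. \qed

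\subsection{Proof of Theorem \ref{thm:local}}\label{sec:p3}

Let $2\lambda$ be the limit. Lemma~\ref{lem:growth} shows that $\rho<\infty$ and $\lambda=P(\rho)$. It also shows that for every $0<x<\rho$ the function $u(n):=p(n)x^n$ is damped. Moreover,
\begin{equation}\label{eq:u}
(u*u)(n)\sim2\lambda u(n)\qquad\text{and}\qquad\sigma:=\int_\TT u=P(x)<\lambda .
\end{equation}
The core of the proof is the following statement, which we establish at the end of this section.

\begin{lemma}\label{lem:mono}
For every $0<x<\rho$ we have $\Delta(m)\to1$ as $m\to\infty$.
\end{lemma}

Put $v(m)=p(m)\rho^m$. Letting $x\uparrow\rho$ in Lemma~\ref{lem:mono}, we obtain for every fixed $L$ that
\begin{equation}\label{eq:v}
\sup_{0\le j\le L}\frac{v(m+j)}{v(m)}\to1\qquad(m\to\infty).
\end{equation}
In particular $\liminf v(n-k)/v(n)\ge1$ for all $k\in\TT$. Suppose that $v(n-k_0)\ge(1+\eps)v(n)$ for some $k_0\in\TT$ and $\eps>0$, along a sequence $n\to\infty$. By \eqref{eq:v}, we then have $v(n-k)\ge(1+\eps-o(1))v(n)$ uniformly for $k\in[k_0,L]$. Hence, for $n>2L$,
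\[
\frac{(v*v)(n)}{2v(n)}\ge\int_{[0,L]}v(k)\frac{v(n-k)}{v(n)}\dd k\ge\int_{[0,L]}v+\eps\int_{[k_0,L]}v-o(1).
\]
The left-hand side tends to $\lambda=\int_\TT v$, so this is false for large $L$. Thus $v(n-k)\sim v(n)$ for all $k$, which is the assertion of the theorem. \qed

\medskip
It remains to prove Lemma~\ref{lem:mono}. For large $m$ let $\mu_m$ be the probability measure on $[0,m]$ with density
\[
f_m(k):=\frac{u(k)u(m-k)}{(u*u)(m)} .
\]
It is the law of the first of two independent summands, given that their sum is $m$, and it is symmetric about $m/2$. Let $(n,M)$ be extremal. By symmetry, $\int2(1-k/m)\,\mu_m(\mathrm dk)=1$. Further, $|w(k)-2(1-k/M)|\le2t/M=o(1)$ on $[0,M]$, and $f_n=(1+o(1))\,r f_M$ on $[0,n-\sqrt n]$ by \eqref{eq:u}. So Lemma~\ref{lem:sat} applies to $\mu_n$ and $\mu_M$. We use it to show that the smaller summand rarely exceeds $t$ by much.

\begin{lemma}\label{lem:short}
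For every extremal sequence, $\mu_M([t+n_0,M/2])\to0$. In particular, $\mu_M([0,t+n_0])\ge\frac12-o(1)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $(1+\eps)^2<\liminf D$, and let $t+n_0\le k\le M/2$. Since $n-(k-t)=M-k$, Lemma~\ref{lem:extremal}(ii) gives, for large $n$ and uniformly in $k$,
\[
r(k)\,r(k-t)=D^2\,\frac{u(n-k)}{u(M+t-k)}\ge\frac{D^2}{\Delta(n-k)}\ge(1-o(1))D>(1+\eps)^2 .
\]
So at least one of $k$ and $k-t$ lies in $W_\eps$. On the other hand, shifting the \emph{first} summand by $t$ shows that
\[
\frac{f_M(k)}{f_n(k-t)}=\frac{u(k)}{u(k-t)}\cdot\frac{(u*u)(n)}{(u*u)(M)}\le(1+o(1))\frac{\Delta(k-t)}{D}=O(1),
\]
again by Lemma~\ref{lem:extremal}(ii). Together with Lemma~\ref{lem:sat} this yields
\[
\mu_M([t+n_0,M/2])\le\mu_M(W_\eps)+O(1)\,\mu_n(W_\eps)\to0 .
\]
The second claim follows from $\mu_M([0,M/2])\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
Assume the contrary, and let $(n,M)$ be an extremal sequence. We first bound $u$ to the left of $M$. For $k\le t$,
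\begin{equation}\label{eq:left1}
u(M-k)\le\Delta(n)u(n)\le(1+o(1))\,u(M).
\end{equation}
For $k\le t+n_0$ and $j\in[n_0,n_0+1]$ we have $u(M-k)\le\Delta(n-j)u(n-j)\le2D\,u(n-j)$ if $n$ is large. As $u$ is bounded below on $[n_0,n_0+1]$, the integral of $u(n-j)$ over these $j$ is $O((u*u)(n))=O(u(n))$. So there is a constant $K\ge1$ such that, for large $n$,
\begin{equation}\label{eq:left2}
u(M-k)\le K\,u(M)\qquad(0\le k\le t+n_0).
\end{equation}

Fix $\beta>1$ with $\beta\sigma<\lambda$, and let
\[
V:=\{k\le t+n_0:\ u(M-k)\ge\beta u(M)\}.
\]
By \eqref{eq:u}, the set $[0,t+n_0]\setminus V$ has $\mu_M$-measure at most $\beta\sigma/(2\lambda)+o(1)$, and $\beta\sigma/(2\lambda)<1/2$. Lemma~\ref{lem:short} therefore implies that
\[
\liminf\mu_M(V)>0 .
\]
This has two consequences. First, \eqref{eq:left1} shows that $V\subseteq(t,t+n_0]$ for large $n$, so $\mu_M(V)=O(\int_{(t,\infty)}u)$ by \eqref{eq:left2}. Hence $t$ is bounded. Second, by Lemma~\ref{lem:sat} we can choose $k\in V$, depending on $n$, with $r(k)\to1$. By Lemma~\ref{lem:extremal}(iii) the sequence $(n-k,M-k)$ is extremal. It has the same $t$, and $u(M-k)\ge\beta u(M)$.

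We repeat this step $i$ times, where $i$ is fixed and $\beta^i>K$. The result is a bounded shift $s$ such that $(n-s,M-s)$ is extremal and $u(M-s)>Ku(M)$. By \eqref{eq:left2} we must have $s>t+n_0$. For $k\in[0,t+n_0]$ the points $s+k$ lie in a bounded subset of $[n_0,\infty)$, so $u(s+k)\ge c\,u(k)$ with a constant $c>0$. Together with $u(M-s)\ge u(M)$ and \eqref{eq:u}, this gives $f_M(s+k)\ge(c-o(1))f_{M-s}(k)$. Applying Lemma~\ref{lem:short} to $(n-s,M-s)$, we arrive at
\[
\mu_M([s,s+t+n_0])\ge(c-o(1))\,\mu_{M-s}([0,t+n_0])\ge c/2-o(1).
\]
But $[s,s+t+n_0]\subseteq[t+n_0,M/2]$, so this contradicts Lemma~\ref{lem:short} for $(n,M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}\label{sec:p4}

Here $\TT=[0,\infty)$. By Lemma~\ref{lem:known}(iii), $\gamma<\infty$ and $T_2(x)\sim2\lambda T(x)$ with $\lambda=\varphi(\gamma)$. We have $T(x+y)\ge\delta T_2(x+y)\ge\delta T(x)T(y)$ for $\delta=\inf T/T_2>0$. So Fekete's lemma and the monotonicity of $T$ give
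\begin{equation}\label{eq:rate}
T(x)^{1/x}\to e^{-\gamma}.
\end{equation}
For $0<s<\gamma$ the function $u(m):=T(m)e^{sm}$ is therefore damped with $n_0=0$, and $\varphi(s)<\lambda$. The analogue of Lemma~\ref{lem:mono} reads as follows.

\begin{lemma}\label{lem:monotail}
For every $0<s<\gamma$ we have $\Delta(m)\to1$ as $m\to\infty$.
\end{lemma}

Given this lemma, $v(m):=T(m)e^{\gamma m}$ satisfies \eqref{eq:v}. For $\gamma=0$ this holds trivially. For $n>2L$,
\[
\frac{T_2(n)}{2T(n)}\ge\int_{[0,L]}e^{\gamma y}\,\frac{v(n-y)}{v(n)}\,F(\mathrm dy).
\]
If $v(n-y_0)\ge(1+\eps)v(n)$ along a sequence, then as in Section~\ref{sec:p3} we obtain $\lambda\ge\varphi(\gamma)+\eps\int_{[y_0,\infty)}e^{\gamma y}F(\mathrm dy)>\lambda$. Thus $v(n-y)\sim v(n)$ for all $y$, and $F\in\mathcal S(\gamma)$. \qed

\medskip
We prepare the proof of Lemma~\ref{lem:monotail}. Let $S=X_1+X_2$, write $\Pr_m$ for the probability conditioned on $S>m$, and let
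\[
\mu_m(\mathrm dy):=\frac{T(m-y)}{T_2(m)}F(\mathrm dy)
\]
be the law of $X_1$, and also of $X_2$, under $\Pr_m$. By \eqref{eq:rate}, $S/m\to1$ in probability under $\Pr_m$, and by symmetry $2(1-X_1/S)$ has mean $1$. So for an extremal sequence both $\int w\dd\mu_n$ and $\int w\dd\mu_M$ tend to $1$. Furthermore, uniformly in $y\le n$,
\begin{equation}\label{eq:dens}
\frac{\mathrm d\mu_n}{\mathrm d\mu_M}(y)=\frac{T(n-y)\,T_2(M)}{T(M-y)\,T_2(n)}=(1+o(1))\,r(y).
\end{equation}
Hence Lemma~\ref{lem:sat} applies once more. The additional difficulty is that the conditioning no longer fixes $S$. The next lemma will let us control the overshoot. We shall use repeatedly that, as $T$ is non-increasing,
\begin{equation}\label{eq:slope}
u(z')\le e^{s(z'-z)}u(z)\qquad(z\le z').
\end{equation}

\begin{lemma}\label{lem:flat}
If there is an extremal sequence, then there is one such that, for every fixed $y\in\mathbb R$, the sequence $(n+y,M+y)$ is extremal, $u(n+y)\sim u(n)$, and $u(M+y)\sim u(M)$.
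\end{lemma}

\begin{proof}
Let $(n^*,M^*)$ be extremal, with associated function $r^*$. Call $y\ge0$ \emph{attainable} if there are non-negative $k\to y$ with $r^*(k)\to1$. For every interval $I$ we have $\mu_{M^*}(I)\ge F(I)T(M^*)/T_2(M^*)$. So by Lemma~\ref{lem:sat} all points in the support of $F$ are attainable. The same holds for the extremal sequence $(n^*-k,M^*-k)$, whose associated function is $r^*(k+\cdot)/r^*(k)$. By induction, all points of the additive semigroup $\Sigma$ generated by the support are attainable. As $F$ is non-arithmetic, the distance from $y$ to $\Sigma$ tends to $0$ as $y\to\infty$, see \cite[Section V.4a]{Feller}.

For each $i\in\Nat$ choose $y^{(i)}\ge2i$ and a finite set $\Sigma_i\subseteq\Sigma$ that comes within $1/i$ of every point of $[y^{(i)}-i,y^{(i)}+i]$. Let $i$ tend to infinity so slowly that $y^{(i)}\le\sqrt{n^*}$ and that within $1/i$ of each element of $\Sigma_i$ there is a point $k\ge0$ with $|r^*(k)-1|\le1/i$. Let $L$ be such a point within $2/i$ of $y^{(i)}$, and set $(n,M)=(n^*-L,M^*-L)$. By Lemma~\ref{lem:extremal}(iii) this sequence is extremal. Moreover, for every $y\in\mathbb R$ there are $y_n\to y$ such that $(n+y_n,M+y_n)$ is extremal with height asymptotic to $D$.

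We claim that $t\to\infty$. Otherwise $t\to t_0$ along a subsequence. Choose $\eps>0$ with $e^{s\eps}<\liminf D$; then $\eps<t_0$ by \eqref{eq:slope}. Take $y=\eps-t_0$, so that $n+y_n\le M$ and $M+y_n-n\to\eps$. Lemma~\ref{lem:extremal}(ii) and \eqref{eq:slope} give
\[
u(M)\le\Delta(n+y_n)\,u(n+y_n)\le(1+o(1))\,u(M+y_n)\le(1+o(1))\,e^{s\eps}u(n),
\]
which contradicts the choice of $\eps$.

Now let $y$ be arbitrary. As $t\to\infty$, eventually $n\le M+y_n$ and $n+y_n\le M$. Applying Lemma~\ref{lem:extremal}(ii) to both extremal sequences, we get $u(M+y_n)\sim u(M)$, and hence also $u(n+y_n)\sim u(n)$. Using this for $y-\eps$ and $y+\eps$, and letting $\eps\to0$, we conclude from \eqref{eq:slope} that $u(M+y)\sim u(M)$ and $u(n+y)\sim u(n)$. Finally, this shows that $r^*(L-y)\to1$, so $(n+y,M+y)$ is extremal by Lemma~\ref{lem:extremal}(iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:monotail}]
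Assume the contrary, and take $(n,M)$ as in Lemma~\ref{lem:flat}. Then
\begin{equation}\label{eq:over}
\frac{T_2(m+y)}{T_2(m)}\to e^{-sy}\qquad\text{for }m\in\{n,M\}\text{ and fixed }y\in\mathbb R .
\end{equation}
In particular, the overshoot $S-m$ is tight under $\Pr_m$. Fix $\eps,h>0$ with $(1+\eps)^2e^{2sh}<\liminf D$, and define
\[
A:=\Big\{a\ge t:\ u(a)\ge\frac D{1+\eps}\,u(a-t)\Big\},\qquad Z^+:=A+(0,h],\qquad Z^-:=A-t+(h,2h].
\]
The points of $Z^+$ are near the top of a high ascent, and those of $Z^-$ are near the bottom of one. We show that $X_2$ typically lies in $Z^+$ under $\Pr_M$ and in $Z^-$ under $\Pr_n$, and that these two facts are incompatible.

For fixed $y$, Lemma~\ref{lem:sat} applied to $(n+y,M+y)$ shows that the event
\[
\mathcal B_y:=\{X_1\le0.7n,\ M+y-X_1\notin A\}
\]
has probability $o(1)$ under $\Pr_{M+y}$ and under $\Pr_{n+y}$. Let $j\in\Nat_0$. If $S-M\in(jh,(j+1)h]$ and $M+jh-X_1\in A$, then $X_2\in Z^+$. If $S-n\in(jh,(j+1)h]$ and $M+(j-1)h-X_1\in A$, then $X_2\in Z^-$. By \eqref{eq:over}, on the event $\{S>m+y\}$ the measure $\Pr_m$ is at most a constant times $\Pr_{m+y}$. Summing over $j$ up to a large constant and using the tightness of the overshoot, we obtain
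\begin{equation}\label{eq:top}
\Pr\nolimits_M[X_1\le0.7n,\ X_2\notin Z^+]\to0,\qquad\Pr\nolimits_n[X_1\le0.7n,\ X_2\notin Z^-]\to0 .
\end{equation}

Next, let $Z:=Z^+\cap[n/2,n]$. We claim that $Z\cap Z^-=\emptyset$ for large $n$. Otherwise there are $a,a'\in A$ with $n/2-h\le a\le n$ and $0<a-(a'-t)<2h$. By \eqref{eq:slope},
\[
u(a')\ge\frac D{1+\eps}\,u(a'-t)\ge\frac{De^{-2sh}}{1+\eps}\,u(a)\ge\frac{D^2e^{-2sh}}{(1+\eps)^2}\,u(a-t).
\]
Since $a'\ge a-t$, this contradicts $\Delta(a-t)\le(1+o(1))D$. Under $\Pr_n$ and $\Pr_M$ we have $S/n\to1$ in probability, so $X_2\ge n/2$ implies $X_1\le0.7n$ outside an event of probability $o(1)$. Therefore \eqref{eq:top} gives
\begin{equation}\label{eq:Z}
\mu_n(Z)\to0\qquad\text{and}\qquad\mu_M(Z)=\mu_M([n/2,n])+o(1).
\end{equation}

Finally, we bound $\mu_M([n/2,n])$ from below. By symmetry, $\Pr_M[X_2\ge n/2]\ge1/2$. Fix $L>0$. If $X_2>n$ and $S\le M+L$, then $X_1\le t+L$. For $y\le t+L$ we have $u(M-y)\le\Delta(n-L)u(n-L)\le(1+o(1))u(M)$. Hence
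\[
\Pr\nolimits_M[X_1\le t+L]=\int_{[0,t+L]}\frac{e^{sy}\,u(M-y)}{(2\lambda+o(1))\,u(M)}\,F(\mathrm dy)\le\frac{\varphi(s)}{2\lambda}+o(1).
\]
As $L$ is arbitrary and the overshoot is tight, it follows that
\[
\liminf\mu_M([n/2,n])\ge\frac12-\frac{\varphi(s)}{2\lambda}>0 .
\]
By Lemma~\ref{lem:extremal}(ii), $r(y)\ge D/\Delta(n-y)$ is bounded away from $0$ on $[0,n]$. So \eqref{eq:dens} and the second part of \eqref{eq:Z} imply $\liminf\mu_n(Z)>0$. This contradicts the first part of \eqref{eq:Z} and completes the proof.
\end{proof}

\end{document}
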